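\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Dominating Plane Triangulations of Maximum Degree 6:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King and Pelsmajer proved that every sufficiently large $n$-vertex plane
triangulation of maximum degree 6 can be dominated by at most $n/4$ vertices.
We give a short, self-contained proof. It applies to every plane
triangulation in which at most $n/216$ vertices have degree other than 6.
\end{abstract}

\section{Introduction}

A set $D$ of vertices in a graph $G$ {\em dominates} its own members and their
neighbors. It is a {\em dominating set} if it dominates every vertex, and the
least size of such a set is the {\em domination number} $\gamma(G)$.
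Matheson and Tarjan~\cite{MT} showed that $\gamma(G)\le n/3$ when $G$ is a
triangulated disc on $n$ vertices. For {\em triangulations}, the plane graphs
in which every face is bounded by a triangle, they found examples that require
$n/4$ vertices, and they predicted that these are extremal.

\begin{conjecture}[\cite{MT}]\label{conj}
All but finitely many triangulations $G$ satisfy $\gamma(G)\le |V(G)|/4$.
\end{conjecture}

To our knowledge the conjecture is still open. The upper bound was lowered to
$17n/53$ (for $n>6$) by \v{S}pacapan~\cite{Sp}, and then to $2n/7$ (for $n>10$)
by Christiansen, Rotenberg, and Rutschmann~\cite{CRR}. For a maximal
outerplanar graph with $k$ vertices of degree 2, Campos and
Wakabayashi~\cite{CW} and Tokunaga~\cite{To} obtained the bound $(n+k)/4$.
Our subject is the following case of Conjecture~\ref{conj}, which is due to
King and Pelsmajer.

\begin{theorem}[\cite{KP}]\label{T:main}
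For some constant $n_0$, every triangulation $G$ of maximum degree $6$ with
$n\ge n_0$ vertices satisfies $\gamma(G)\le n/4$.
\end{theorem}

The proof in~\cite{KP} has $n_0=4.5\times10^6$. It cuts $G$ open along a tree
through the vertices of degree less than 6, and transfers to the resulting disc
the dominating set of density $1/7$ in the triangular lattice. That succeeds
when the tree is small. Most of the work goes into the other case, where $G$ is
shown to consist almost entirely of a long triangulated cylinder, which is then
dominated by a second construction. Liu and Pelsmajer~\cite{LP} later refined
this plan to get the bound $n/6+1.05\times10^7$, and they extended it to other
degrees and other surfaces. We know of no other proof of Theorem~\ref{T:main}.

We prove Theorem~\ref{T:main}, with $n_0=2376$, by a single construction that
needs no cylinders and no analysis of the shape of $G$. Cutting along a tree
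and using the lattice pattern are ideas of King and Pelsmajer. The idea of
attaching triangles to raise small degrees, and then taking the smallest class
of a suitable coloring, comes from Tokunaga's four-coloring argument for
outerplanar graphs~\cite{To}. What we add is that one triangle per edge of the
tree is enough to repair the cut, and that the tree never needs more than
$n/3+22$ edges.

After an outline in Section~\ref{S:sketch}, we prove two lemmas in
Section~\ref{S:defs} and the theorem in Section~\ref{S:proof}.
Section~\ref{S:extend} records what the argument gives when larger degrees are
allowed.

\section{Sketch of the proof}\label{S:sketch}

Additive constants are ignored in this section.

The triangular lattice has a classical $7$-coloring, familiar from Heawood's
map on the torus~\cite{He}, in which every color class is a dominating set:
\[
\begin{array}{ccccccccccccccc}
 &2& &3& &4& &5& &6& &0& &1& \\
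6& &0& &1& &2& &3& &4& &5& &6\\
 &4& &5& &6& &0& &1& &2& &3&
\end{array}
\]
A triangulated disc whose internal vertices have degree 6 can be colored by the
same local rule, and then each color class dominates every vertex of degree at
least 6.

Join the vertices of $G$ of degree other than 6 by a tree $T$ made of shortest
paths. Each step along such a path brings three new vertices within distance 1
of the tree, so $T$ has at most $n/3$ edges. Cut $G$ open along $T$ to get a
disc. As in a paper model of a polyhedron, attach a triangular tab to one of
the two sides of each cut edge.

A typical vertex of $T$ splits into two copies whose degrees add up to 8. The
tab on the preceding edge of $T$ raises the sum to 9, so one copy has degree at
least 5. We put the tab of the next edge on that side, and the copy reaches
degree at least 6. Thus each color class of the disc yields a dominating set of
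$G$. Every edge of $T$ has cost two extra vertices, one for the cut and one for
the tab, so the smallest class has size at most $(n+2n/3)/7=5n/21<n/4$.

\section{Definitions and preliminaries}\label{S:defs}

Graphs are finite and simple. We write $n(G)$ and $e(G)$ for the numbers of
vertices and edges of $G$. For a subgraph $T$ of $G$, let $N[T]$ be the set of
vertices of $G$ at distance at most 1 from $V(T)$. A {\em leaf} of a tree is a
vertex of degree at most 1.

In a plane graph, the faces other than the outer face are {\em internal}, and
so are the vertices not incident to the outer face. A {\em $3$-face} is a face
whose boundary is a triangle. A {\em triangulated disc} is a plane graph whose
outer face is bounded by a cycle and whose internal faces are $3$-faces.

We use two standard facts about a triangulation with at least four vertices.
The neighbors of any vertex, in their order around it, form a cycle; in
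particular all degrees are at least 3. Also, by Euler's formula,
\begin{equation}\label{E:euler}
\sum_{v}\,(6-\deg(v))=12.
\end{equation}

The first lemma adapts the usual count, three vertices at each distance, that
bounds the diameter of a $3$-connected graph.

\begin{lemma}\label{L:tree}
Let $G$ be a triangulation with $n\ge4$ vertices, and let $U\subseteq V(G)$ be
nonempty. Then $G$ has a subtree $T$ that contains $U$, has all its leaves in
$U$, and satisfies $e(T)\le n/3+2(|U|-1)$.
\end{lemma}

\begin{proof}
By induction on $|U|$, we find such a tree with the stronger property
\[
3e(T)\le |N[T]|+6(|U|-1).
\]
If $|U|=1$, take a single vertex. Otherwise choose $u\in U$, and let $T_0$ be
the tree obtained for $U-\{u\}$. Let $d(x)$ denote the distance in $G$ from
$V(T_0)$ to $x$. Form $T$ by adding to $T_0$ a shortest path
$p_0,\ldots,p_\ell=u$ from $V(T_0)$ to $u$. Then $d(p_j)=j$ for all $j$, and
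$T$ is a tree with $e(T_0)+\ell$ edges whose leaves lie in $U$.

Suppose that $2\le j\le\ell-1$. The cycle on the neighbors of $p_j$ consists of
two internally disjoint paths from $p_{j-1}$ to $p_{j+1}$. Since $d$ changes by
at most 1 along an edge, each of these paths passes through a vertex with
$d=j$. Together with $p_j$, this gives three vertices of $N[T]$ with $d=j$, and
none of them is in $N[T_0]$ because $j\ge2$. Hence
$3(\ell-2)\le |N[T]|-|N[T_0]|$, which also holds trivially when $\ell\le2$.
Adding this to the inequality for $T_0$ gives the inequality for $T$.
\end{proof}

The second lemma takes the place of the map into the lattice that is used
in~\cite{KP}.

\begin{lemma}\label{L:color}
Let $H$ be a triangulated disc whose internal vertices have degree $6$. Then
$V(H)$ can be colored with seven colors so that each color class dominates
every vertex of degree at least $6$.
\end{lemma}

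\begin{proof}
Call a proper coloring $c\colon V(H)\to\Z_7$ {\em good} if
\begin{equation}\label{E:rule}
c(v)-c(w)=3\,\bigl(c(u)-c(w)\bigr)
\end{equation}
whenever $u,v,w$ are the vertices of an internal face in counterclockwise
order. In $\Z_7$, equation~\eqref{E:rule} is equivalent to
$c(u)+2c(v)+4c(w)=0$, and multiplying this by 2 permutes the roles of $u,v,w$
cyclically. So there is just one condition for each face.

A good coloring has the required property. Indeed, a vertex $w$ of degree at
least 6 has neighbors $x_0,\ldots,x_5$, in counterclockwise order, such that
$x_ix_{i+1}w$ is an internal face for $0\le i\le4$. By~\eqref{E:rule},
$c(x_i)=c(w)+3^ia$, where $a=c(x_0)-c(w)\ne0$. The powers of 3 in $\Z_7$ are
$1,3,2,6,4,5$, so all seven colors appear on $w,x_0,\ldots,x_5$.

We now show that a good coloring exists for every plane graph $H$, not
necessarily a disc, whose internal faces are $3$-faces and whose internal
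vertices have degree 6. We use induction on the number of internal faces. If
there are none, then $H$ is a forest, and a proper 2-coloring is good.
Otherwise some edge $uv$ is incident both to the outer face and to an internal
face $f$, whose vertices are $u,v,w$ in counterclockwise order. Deleting $uv$
merges $f$ into the outer face, so by induction $H-uv$ has a good coloring $c$.
After subtracting a constant, we may assume that $c(w)=0$; then $c(u)$ and
$c(v)$ are nonzero. It is enough to arrange that $c(v)=3c(u)$, since this
is~\eqref{E:rule} for $f$ and it implies $c(v)\ne c(u)$.

If $w$ is an internal vertex of $H$, then the other five faces at $w$ give
$c(u)=3^5c(v)$. Since $3^6=1$, we already have $c(v)=3c(u)$.

If not, draw a simple closed curve that runs from $w$ through $f$, crosses
$uv$, and returns to $w$ through the outer face of $H$. It separates $u$ from
$v$, and it meets $H-uv$ only at $w$. Multiply all colors on the side
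containing $v$ by the nonzero constant $3c(u)/c(v)$. Since $c(w)=0$, the
coloring of $H-uv$ remains good, and now $c(v)=3c(u)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $G$ be a triangulation with $n\ge4$ vertices, let $U$ be its set of
vertices of degree other than 6, and let $t=|U|$. Each term
of~\eqref{E:euler} is at most 3, so $t\ge4$. Take a tree $T$ for $U$ as in
Lemma~\ref{L:tree}, and let $U'$ consist of $U$ and the vertices of degree at
least 3 in $T$. Since $T$ has at most $t$ leaves, it has at most $t-2$ vertices
of degree at least 3. Hence $|U'|\le2(t-1)$. Every vertex of $V(T)-U'$ has
degree 6 in $G$ and degree 2 in $T$.

View $G$ as drawn on the sphere, and cut the sphere open along $T$. Each edge
of $T$ splits into two copies. Each vertex $v$ of $T$ splits into $\deg_T(v)$
copies, one for each of the sectors into which $T$ divides a small disc around
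$v$. Any other vertex counts as its own only copy. The slit becomes a new face,
bounded by a cycle of length $2e(T)$, and we make it the outer face. The result
is a triangulated disc $G'$ with
\[
n(G')=n-n(T)+2e(T)=n+e(T)-1.
\]
Its internal vertices are the vertices of $G$ outside $T$, and they have
degree~6.

Let $x'y'$ be one of the two copies of an edge $xy$ of $T$, and let $xyz$ be
the face of $G$ that the cut has detached from this copy. To {\em attach a tab}
to $x'y'$, we place a new copy $z'$ of $z$ in the outer face and join it to
$x'$ and $y'$, so that $x'y'z'$ is a new internal face. This leaves a
triangulated disc with the same internal vertices, still of degree 6. It also
preserves the property that adjacent vertices of the disc are copies of
adjacent vertices of $G$.

\begin{lemma}\label{L:tabs}
One can attach a tab to exactly one copy of each edge of $T$ so that, in the
resulting disc $H$, every vertex of $V(G)-U'$ has a copy of degree at
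least~$6$.
\end{lemma}

\begin{proof}
The vertices outside $T$ already have degree 6. Root $T$ at a vertex of $U$,
and treat its edges in order of distance from the root. Let $e$ be the current
edge and let $v$ be its end nearer to the root. If $v\in U'$, attach a tab to
either copy of $e$.

If $v\notin U'$, then $v$ lies on exactly one other edge $e_0$ of $T$, and
$e_0$ has already been treated. There are two copies of $v$ in $G'$, each
incident to one copy of $e_0$ and one copy of $e$. Their degrees in $G'$ add up
to $6+2=8$, and the tab for $e_0$ has raised this sum to 9. So one of them now
has degree at least 5. Attach a tab to the copy of $e$ incident to it; its
degree becomes at least 6.

Every vertex of $V(T)-U'$ plays the role of $v$ for some edge, so the lemma
follows.
\end{proof}

The disc $H$ has $n+2e(T)-1$ vertices. Color it by Lemma~\ref{L:color}, and let
$S$ be a smallest color class. Let $D$ consist of $U'$ and all vertices of $G$
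that have a copy in $S$.

Any $v\in V(G)-U'$ has a copy of degree at least 6 in $H$, and this copy is in
$S$ or adjacent to a vertex of $S$. Hence $v$ is in $D$ or adjacent to a vertex
of $D$. So $D$ is a dominating set of $G$, and Lemma~\ref{L:tree} gives
\begin{equation}\label{E:bound}
\gamma(G)\le|S|+|U'|\le\frac{n+2e(T)}{7}+2(t-1)
\le\frac{5n}{21}+\frac{18(t-1)}{7}.
\end{equation}
Since $\frac14-\frac5{21}=\frac1{84}$, the right side is at most $n/4$ whenever
$n\ge216(t-1)$.

Finally, if $G$ has maximum degree 6, then $t\le12$ by~\eqref{E:euler}.
Therefore Theorem~\ref{T:main} holds with $n_0=216\cdot11=2376$.\qed

\section{Extensions of Theorem~\ref{T:main}}\label{S:extend}

The maximum degree was not used in deriving~\eqref{E:bound}, so we have also
proved the following.

\begin{theorem}\label{T:general}
If $G$ is a triangulation with $n\ge4$ vertices, at most $t$ of which have
degree other than $6$, then $\gamma(G)\le 5n/21+18(t-1)/7$. In particular,
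$\gamma(G)\le n/4$ if $t\le n/216+1$.
\end{theorem}

King and Pelsmajer~\cite{KP} conjectured that the bound $n/4$ holds for each
fixed $t$ once $n$ is large. Liu and Pelsmajer~\cite{LP} confirmed this by
proving that $\gamma(G)\le n/6+O(t\sqrt n)$. For fixed $t$ and large $n$ their
bound is the stronger one, and we do not recover its optimal coefficient $1/6$.
On the other hand, it yields $n/4$ only when $t=O(\sqrt n)$, whereas
Theorem~\ref{T:general} allows a fixed positive fraction of the vertices to
have arbitrary degrees.

\begin{thebibliography}{9}

\bibitem{CW}
C.~N. Campos and Y.~Wakabayashi,
On dominating sets of maximal outerplanar graphs,
{\em Discrete Appl. Math.} 161 (2013), 330--335.

\bibitem{CRR}
A.~B.~G. Christiansen, E.~Rotenberg, and D.~Rutschmann,
Triangulations admit dominating sets of size $2n/7$,
{\em Proc. 2024 ACM-SIAM Symposium on Discrete Algorithms}, 1194--1240.
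arXiv:2310.11254.

\bibitem{He}
P.~J. Heawood,
Map-colour theorem,
{\em Quart. J. Pure Appl. Math.} 24 (1890), 332--338.

\bibitem{KP}
E.~L.~C. King and M.~J. Pelsmajer,
Dominating sets in plane triangulations,
{\em Discrete Math.} 310 (2010), 2221--2230. arXiv:0806.2421.

\bibitem{LP}
H.~Liu and M.~J. Pelsmajer,
Dominating sets in triangulations on surfaces,
{\em Ars Math. Contemp.} 4 (2011), 177--204. arXiv:1006.1879.

\bibitem{MT}
L.~R. Matheson and R.~E. Tarjan,
Dominating sets in planar graphs,
{\em European J. Combin.} 17 (1996), 565--568.

\bibitem{Sp}
S.~\v{S}pacapan,
The domination number of plane triangulations,
{\em J. Combin. Theory Ser. B} 143 (2020), 42--64. arXiv:1806.06932.

\bibitem{To}
S.~Tokunaga,
Dominating sets of maximal outerplanar graphs,
{\em Discrete Appl. Math.} 161 (2013), 3097--3099.

\end{thebibliography}

\end{document}
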